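\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The $R$-marble for an arbitrary fragmentation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
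Let $R:(0,\infty)\to[0,\infty]$ be measurable. The $R$-marble of Johnston, Kyprianou, Rogers and Schertzer is a system of coalescing Brownian motions in which a gap of size $g$ shatters at rate $R(g)$, releasing new motions from all of its points. For unbounded $R$ they constructed it as a limit of truncations, assuming that $R$ is nonincreasing and that $g^2R(g)$ either stays away from $6$ near the origin or is identically $6$.

We prove that the limit exists for every measurable $R$, and we locate the phase transition exactly. Let $u_b$ solve $u''=Ru$ with $u(b)=0$ and $u'(b)=-1$. If $\int_0^b g\,u_b(g)\,\dd g$ is finite for some $b>0$, then each given point almost surely lies in a bubble. Otherwise the limit is the Brownian web. In particular, a rate equal to $g^{-2}(6-c/\log(1/g))$ near zero produces bubbles if and only if $c>5$. This disproves the conjecture that the critical marble is always the web.
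\end{abstract}

\section{Introduction and overview}

Start a Brownian motion from every point of the line, and let the motions coalesce when they meet. At any positive time only a locally finite set of them remains, and the gaps between neighbours grow as time passes. Johnston, Kyprianou, Rogers and Schertzer \cite{JKRS} set a fragmentation mechanism against this coarsening: a gap of size $g$ shatters at rate $R(g)$, and fresh motions are then started throughout it. They call the result the \textbf{$R$-marble}.

When $R$ blows up at the origin, the small gaps made by one fragmentation are at once exposed to another, and it is not clear that a gap of visible size can form. For $R(g)=\lambda/g^2$, it is shown in \cite{JKRS} that such gaps form exactly when $\lambda<6$. In this article we ask the same question for a general rate. We find that the marble always exists, and that a single integral test decides whether it has gaps.

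\subsection{Preliminaries}\label{sec:prelim}

We write points of spacetime as $z=(t,x)$. Let $\Pi$ be the usual space of continuous paths $\pi$ in the compactified half-plane, with starting times $\sigma_\pi\in[0,\infty]$ and metric
\[
\dd_{\rm path}(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee\sup_{t\ge0}\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+t}.
\]
Let $\HH$ be the space of compact subsets of $\Pi$ with the Hausdorff metric $\dd_\HH$. It is complete and separable; see \cite{FINR,SSS}. We write $\W$ for the Brownian web on the whole plane, and $\W_+\in\HH$ for the set of its paths that start at nonnegative times. A \textbf{bubble} of $\M\in\HH$ is a connected component of the complement of the closure of the union of the graphs of its paths.

For a bounded measurable rate $\rho$, the marble of \cite[Section 1.2.4]{JKRS} may be described as follows. Call $\{0\}\times\R$ the \textbf{segment} of generation zero. The web paths started on a segment enclose countably many open regions, each lying between neighbouring paths $L<U$ until these coalesce. Given $\W$, each region has an independent clock that rings at rate $\rho(U_s-L_s)$. If it first rings at a time $\tau$ before the region closes, then $\{\tau\}\times[L_\tau,U_\tau]$ is a segment of the next generation. The $\rho$-marble $\M(\rho)$ is the closure of the set of web paths that start on a segment. Its bubbles are the regions just described, cut off at their ringing times. We call $U_s-L_s$ the \textbf{height} of the bubble.

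\subsection{The $R$-marble with arbitrary $R$ and the phase transition}

The main result of \cite{JKRS}, Theorem 1.4 there, concerns nonincreasing $R$ for which
\begin{equation}\label{eq:old}
\limsup_{g\downarrow0}g^2R(g)<6,\qquad\text{or}\qquad\liminf_{g\downarrow0}g^2R(g)>6,\qquad\text{or}\qquad R(g)\equiv 6/g^2 .
\end{equation}
It states that the marbles $\M(R\wedge n)$ can be coupled so as to converge almost surely. The limit has bubbles in the first case and is the web in the other two. Its authors provisionally conjecture that the limit is also the web for every decreasing $R$ with $\limsup_{g\downarrow0}g^2R(g)=6$.

Now let $R:(0,\infty)\to[0,\infty]$ be any measurable function. For $0<g<b$ put
\begin{equation}\label{eq:u}
u_b^R(g)=(b-g)+\sum_{k\ge1}\ \int\limits_{g<g_1<\dots<g_k<b}(g_1-g)R(g_1)(g_2-g_1)\cdots R(g_k)(b-g_k)\,\dd g_1\cdots\dd g_k .
\end{equation}
When $R$ is locally integrable on $(0,b]$, this is the Picard series for the solution of $u''=Ru$ with $u(b)=0$ and $u'(b)=-1$. In general it may be infinite.

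\begin{definition}
The rate $R$ is \textbf{subcritical} if
\[
I_R(b):=\int_0^b g\,u_b^R(g)\,\dd g<\infty\qquad\text{for some }b>0,
\]
and \textbf{supercritical} otherwise. An \textbf{approximating sequence} for $R$ is a sequence of bounded measurable rates $R_n\le R$ that converges pointwise to $R$, such as $R\wedge n$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $R:(0,\infty)\to[0,\infty]$ be measurable, and let $(R_n)$ be an approximating sequence. Then $\M(R_n)$ converges in distribution in $\HH$ to a limit $\M(R)$ whose law depends only on $R$. Hence there is a probability space carrying copies of these random variables for which $\M(R_n)\to\M(R)$ almost surely. Moreover:
\begin{itemize}
\item If $R$ is supercritical, then $\M(R)$ has the law of the Brownian web $\W_+$.
\item If $R$ is subcritical, then each $z\in(0,\infty)\times\R$ almost surely lies in a bubble of $\M(R)$.
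\end{itemize}
\end{theorem}

No monotonicity, continuity or local integrability is assumed, and the two cases exhaust all rates. The almost sure statement comes from Skorokhod's representation theorem; we do not claim that the copies can all be built from one web.

Since $I_R(b)$ increases with $R$ and with $b$, the phase is monotone in $R$ and depends only on $R$ near zero. It is not determined by the size of $g^2R(g)$ along a sequence. For instance, \eqref{eq:u} gives $u^R_b\le b\exp\int_0^b yR(y)\,\dd y$, so $R$ is subcritical whenever $\int_0 gR(g)\,\dd g<\infty$, even if $g^2R(g)$ is unbounded.

\subsection{The critical window}

The test recovers the cases in \eqref{eq:old} without monotonicity, and it takes an explicit form near the threshold.

\begin{cor}\label{cor:explicit}
Let $R$ be measurable and put $\Delta(g)=6-g^2R(g)$.
\begin{enumerate}
\item If $\liminf_{g\downarrow0}\Delta(g)>0$, then $R$ is subcritical. If $\Delta\le0$ near zero, then $R$ is supercritical.
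\item If $\int_0^{g_0}\Delta(g)^2\,\dd g/g<\infty$ for some $g_0>0$, then $R$ is subcritical if and only if
\[
\int_0^{g_0}\exp\Big\{-\frac15\int_g^{g_0}\Delta(y)\,\frac{\dd y}{y}\Big\}\,\frac{\dd g}{g}<\infty .
\]
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:conj}
For $c>0$ let $R(g)=g^{-2}\big(6-c/\log(1/g)\big)$ for $g<e^{-c/6}$, and $R(g)=0$ otherwise. Then $R$ is nonincreasing and $g^2R(g)\to6$ as $g\downarrow0$. The marble $\M(R)$ is the Brownian web if $c\le5$, and has bubbles if $c>5$.
\end{cor}

Thus the conjecture stated after Theorem 1.4 of \cite{JKRS} is false.

\subsection{Related work}

The Brownian web originates with Arratia \cite{arratia} and T\'oth and Werner \cite{TW}, and was given its present form in \cite{FINR}; see \cite{SSS} for a survey. We use the reflection of forward and dual paths established by Soucaliuc, T\'oth and Werner \cite{STW}, the intertwining of Warren \cite{warren}, and the description of the web as a two-dimensional noise by Ellis and Feldheim \cite{EF}.

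The closest work is \cite{JKRS}. We take from it the $R$-Bessel process, the exploration of the marble by veins along dual paths, and the idea of recovering the marble from the boundaries of its bubbles. We use these objects only for bounded rates. The passage to the limit in \cite{JKRS} rests on the nesting of veins with different rates, which needs $R$ to be nonincreasing. We replace it by stable convergence \cite{AE} and the independence of the web in disjoint boxes.

The integral test is in the spirit of the theory of recurrent extensions; see Rivero \cite{rivero} for self-similar processes and Yano \cite{yano} for diffusions. The asymptotic formula behind Corollary \ref{cor:explicit}(2) is of a type due to Hartman and Wintner \cite{HW}. Related phase transitions for fragmentation-coalescence processes without space are studied in \cite{KPRS,foucart}, and critical cases in \cite{JZ}.

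\subsection{Overview}

The article is organised as follows.
\begin{itemize}
\item Section \ref{sec:bessel} shows that $I_R(b)/b$ is the limiting mean time for the bubbles along a dual path to reach height $b$. It derives the estimates we need, and the two corollaries.
\item Section \ref{sec:vein} proves that a single vein converges jointly with the web.
\item Section \ref{sec:k} extends this to finitely many veins.
\item Section \ref{sec:main} shows that finitely many veins approximate the whole marble, uniformly in $n$, and proves Theorem \ref{thm:main}.
\end{itemize}

Throughout, $(R_n)$ is an approximating sequence for $R$, and all rates are set to $0$ at $g=0$. We write $\PP$ for the law of the web and the clocks, and $\bP$ for laws of one-dimensional processes. When a tolerance $\eps$ has been fixed, an event depending on $n$ is called \textbf{likely} if its probability is at least $1-\eps$ for all large $n$.

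\section{The $R$-Bessel process}\label{sec:bessel}

For bounded $\rho$, the \textbf{$\rho$-Bessel process} $(g_s)_{s\ge0}$ starts from $0$, moves as $\sqrt2$ times a Bessel-$3$ process, and jumps to $0$ at rate $\rho(g_s)$. (This is $\sqrt2$ times the process of that name in \cite{JKRS}.) Its generator is
\[
\mathcal Lv(g)=v''(g)+\frac2g v'(g)+\rho(g)\big(v(0)-v(g)\big).
\]
We call time $0$ and the jump times \textbf{resets}, and write $Z$ for the set of resets. Let $T_b$ be the hitting time of $b$. The law of the process is $\bP_\rho$, shortened to $\bP_n$ when $\rho=R_n$.

\subsection{The time needed to reach a given height}

\begin{lemma}\label{lem:green}
For bounded $\rho$, bounded measurable $f\ge0$ and $b,t>0$,
\[
\bE_\rho\int_0^{T_b}f(g_s)\,\dd s=\frac1b\int_0^b gf(g)u_b^\rho(g)\,\dd g,
\qquad
\bP_\rho(T_b\le t)\le\frac{tb}{I_\rho(b)}\le\frac{6t}{b^2}.
\]
\end{lemma}

\begin{proof}
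Put $w(y)=\int_0^y gf(g)u_y^\rho(g)\,\dd g$. By \eqref{eq:u},
\begin{equation}\label{eq:volterra}
w(y)=\int_0^y(y-x)\big(xf(x)+\rho(x)w(x)\big)\,\dd x .
\end{equation}
Hence $v(y)=w(y)/y$ is nonnegative, $v(0)=v'(0)=0$, and $v'$ is Lipschitz on $[0,b]$. Also $\mathcal Lv=(w''-\rho w)/y=f$ almost everywhere. It\^o's formula gives
\[
\bE_\rho\,v(g_{t\wedge T_b})=\bE_\rho\int_0^{t\wedge T_b}f(g_s)\,\dd s .
\]
For $f=1$ we have $v(b)=I_\rho(b)/b\ge b^2/6$. This proves the inequalities and shows that $\bE_\rho T_b<\infty$. Letting $t\to\infty$ gives the identity.
\end{proof}

Fatou's lemma and the bound $R_n\le R$ show that $I_{R_n}(b)\to I_R(b)$. Therefore
\begin{equation}\label{eq:super}
\text{if $R$ is supercritical, then }\bP_n(T_b\le t)\to0\text{ for all }b,t>0 .
\end{equation}

\subsection{Estimates for subcritical rates}\label{sec:estimates}

In this subsection we fix $b$ with $I_R(b)<\infty$. As in \eqref{eq:volterra},
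\[
I_R(y)=\frac{y^3}6+\int_0^y(y-x)R(x)I_R(x)\,\dd x .
\]
So $R$ is locally integrable on $(0,b)$, the function $RI_R$ is integrable near $0$, and
\begin{equation}\label{eq:small}
\sup_n\bE_nT_\eps\le I_R(\eps)/\eps\longrightarrow0\qquad\text{as }\eps\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:occ}
For each $T<\infty$, we have $\lim_{\eps\downarrow0}\sup_n\bE_n\int_0^T\one\{g_s\le\eps\}\,\dd s=0$.
\end{lemma}

\begin{proof}
Split time into independent cycles, each of which waits for a visit to $b$ and then for the next reset. By Lemma \ref{lem:green}, a cycle lasts longer than $b^2/12$ with probability at least $1/2$. So the mean number of cycles begun before $T$ is bounded uniformly in $n$.

In one cycle, the mean time spent below $\eps$ before the visit to $b$ is at most $b^{-1}\int_0^\eps g\,u_b^R(g)\,\dd g$. After that visit it is at most $\eps^3/(3b)$, the corresponding mean for the process started at $b$ with no resets. Both bounds tend to $0$, and Wald's identity completes the proof.
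\end{proof}

We shall couple clocks as follows. Given a continuous path $(g_s)$, put $\Lambda_n(s)=\int_0^sR_n(g_r)\,\dd r$, and define $\Lambda$ likewise from $R$. Then $\Lambda_n\le\Lambda$, and $\Lambda_n\to\Lambda$ pointwise by Fatou's lemma. If $E$ is an independent standard exponential variable, it follows that
\begin{equation}\label{eq:clock}
\zeta_n:=\inf\{s:\Lambda_n(s)>E\}\longrightarrow\zeta:=\inf\{s:\Lambda(s)>E\}\quad\text{in }[0,\infty].
\end{equation}

\begin{lemma}\label{lem:ac}
Let $(g_s)$ be $\sqrt2$ times a Bessel-$3$ process, with $g_0=\eps\in(0,b)$. Then $\zeta>0$, and the law of $\zeta$ is absolutely continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Take $\eps'\in(\eps,b)$. Up to time $T_{\eps'}$ the path stays in a compact subset of $(0,b)$ and has a bounded occupation density, so $\Lambda(T_{\eps'})<\infty$. Hence $\zeta>0$, and on $\{\zeta\le T_{\eps'}\}$ it has a density given the path. On $\{\zeta>T_{\eps'}\}$ it is the sum of $T_{\eps'}$, which has a density, and a variable independent of the past at $T_{\eps'}$.
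\end{proof}

\begin{lemma}\label{lem:noreset}
Put $p_n(t,\eta)=\bP_n(Z\cap[t-\eta,t+\eta]\ne\emptyset)$. For $0<t_0<T<\infty$,
\[
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{t\in[t_0,T]}p_n(t,\eta)=0 .
\]
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:green} at the first reset in $[t-\eta,t+\eta]$ gives $p_n(t,\eta)\le\bP_n(g_{t+\eta}\le\eps)+12\eta/\eps^2$ for $t\ge-\eta$. For $t<-\eta$ we have $p_n(t,\eta)=0$. By Lemma \ref{lem:occ},
\begin{equation}\label{eq:avg}
\lim_{\eta\downarrow0}\sup_n\int_{-\infty}^Tp_n(t,\eta)\,\dd t=0 .
\end{equation}

To pass to fixed times, take $\eps<b$. The process starts afresh at the first reset after $T_\eps$. This occurs at time $T_\eps+\zeta_n$, where $\zeta_n$ is independent of $T_\eps$ and is given by \eqref{eq:clock} for a path started from $\eps$. So for $t\ge t_0$ and $\eta<t_0/2$,
\[
p_n(t,\eta)\le\bP_n(T_\eps>t_0/2)+\bE\,p_n(t-T_\eps-\zeta_n,\eta).
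\]
The first term is uniformly small for small $\eps$, by \eqref{eq:small}. Since $\zeta_n\to\zeta$, the upper limit in $n$ of the supremum of the second term over $t\le T$ is at most
\[
\sup_n\sup_{s\le T}\bE\,p_n(s-\zeta,2\eta).
\]
This tends to $0$ with $\eta$, by \eqref{eq:avg}, Lemma \ref{lem:ac} and the bound $p_n\le1$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:explicit} and \ref{cor:conj}}

Suppose that $R$ is locally integrable near zero, and that $\varphi$ is a positive nonincreasing solution of $\varphi''=R\varphi$ there. For small $b$ we have $u_b^R(g)=\varphi(g)\varphi(b)\int_g^b\varphi^{-2}$, and $\int_0^b\varphi^{-2}<\infty$. Hence
\begin{equation}\label{eq:phi}
R\text{ is subcritical}\iff\int_0g\,\varphi(g)\,\dd g<\infty .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
For $R=\lambda/g^2$ take $\varphi=g^{-\nu}$, where $\nu\ge0$ and $\nu(\nu+1)=\lambda$. The integral in \eqref{eq:phi} converges exactly when $\nu<2$, that is, when $\lambda<6$. Part (1) follows by monotonicity of the test.

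For (2), use the variable $x=\log(1/g)$, and choose $x_0$ with $\int_{x_0}^\infty\Delta^2\,\dd x<1$. The function $\varphi=\exp\int_{x_0}^x(2+p)$ solves $\varphi''=R\varphi$ in the variable $g$ provided that
\begin{equation}\label{eq:riccati}
\frac{\dd p}{\dd x}+5p+p^2=-\Delta .
\end{equation}
Take the solution with $p(x_0)=0$. As long as $|p|\le1$,
\[
\frac{\dd}{\dd x}p^2\le2|\Delta||p|-8p^2\le\Delta^2-7p^2,
\qquad\text{so}\qquad
p(x)^2+7\int_{x_0}^xp^2\le\int_{x_0}^\infty\Delta^2<1 .
\]
Thus the solution exists for all $x\ge x_0$, with $|p|<1$ and $p\in L^2$. In particular $\varphi$ is decreasing in $g$. Integrating \eqref{eq:riccati} gives $5\int_{x_0}^xp=-\int_{x_0}^x\Delta+O(1)$. So $\varphi(g)$ is comparable to $g^{-2}\exp\{-\frac15\int_g^{g_0}\Delta(y)\,\dd y/y\}$ near zero, and \eqref{eq:phi} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
On $(0,e^{-c/6})$ the rate is a product of two positive decreasing functions. Here $\Delta=c/x$ is square integrable at $x=\infty$, and the test of Corollary \ref{cor:explicit}(2) reads $\int^\infty x^{-c/5}\,\dd x<\infty$. Now apply Theorem \ref{thm:main}.
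\end{proof}

\section{The $R$-vein}\label{sec:vein}

\subsection{Facts about the web and its dual}

Let $\F_a$ be the $\sigma$-field of the web up to time $a$. For a rectangle $Q$, let $\G(Q)$ be generated by the paths started in $Q$ and stopped on leaving it. Dual paths run backwards in time, but we index them by forward time. We use the following known facts.

\begin{itemize}
\item[(W1)] \cite{FINR,SSS} The web and its dual are almost surely compact, so the paths meeting a bounded set are equicontinuous. Forward paths coalesce on meeting after their starting times, as do dual paths, and forward and dual paths do not cross. From a fixed point there is almost surely one path of each kind. For fixed $r<t$, the set $\xi^r_t$ of positions at time $t$ of paths started by time $r$ is a stationary point process of finite intensity. Two dual paths from time $t$ have met by time $r$ unless $\xi_t^r$ separates their starting points. The same holds with forward and dual paths exchanged.

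\item[(W2)] \cite{EF} The $\sigma$-fields of disjoint rectangles, which may be infinite, are independent. If a rectangle is cut into two, its $\sigma$-field is generated by those of the two parts.
\end{itemize}

Let $C$ be the dual path from a fixed point $(t,x)$, and fix $a<t$. Almost surely exactly two forward paths start from $(a,C_a)$. Call them $L^a$ and $U^a$, with $L^a\le C\le U^a$. The region between them is the \textbf{cell born at $a$}. No forward path started by time $a$ enters it, and cells born later along $C$ are nested inside it.

\begin{itemize}
\item[(W3)] \cite{STW}, \cite[Theorem 3.7]{FINR2} Given $C$, the paths $L^a$ and $U^a$ are independent Brownian motions reflected off $C$, in the sense of Skorokhod. Given $(L^a,C,U^a)$ on $[a,t]$, dual paths from finitely many fixed points of this time strip are independent Brownian motions reflected off $L^a$ and $U^a$, until they meet $C$ or one another.

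\item[(W4)] \cite[Proposition 5 and the remark after its proof]{warren} The process $(U^a-L^a)/\sqrt2$ is a Bessel-$3$ process from $0$. Given its history up to time $s$, the relative position of $C_s$ in $[L_s^a,U_s^a]$ is uniform.
\end{itemize}

The sources for (W3) treat forward paths from fixed points. The form above follows by conditioning on $C$ and letting rational starting points tend to $(a,C_a)$ from either side. By continuity of paths, the last assertion of (W4) extends to stopping times of $U^a-L^a$.

\begin{definition}
For bounded $\rho$, the \textbf{$\rho$-vein along $C$ started at $a$} is the process $V_s=(A_s,L_s,C_s,U_s)$, $s\in[a,t]$, defined as follows. We have $A_a=a$ and $(L_s,U_s)=(L_s^{A_s},U_s^{A_s})$. Given the web, $A$ jumps to the current time at rate $\rho(U_s-L_s)$. The time $a$ and the jump times are its \textbf{resets}.
\end{definition}

After recentring at $(a,C_a)$ we obtain the \textbf{standard vein}, a Markov process that starts afresh at each reset. Its restriction to $[a,s]$ is independent of the web after time $s$. By (W4), its height $U-L$ is a $\rho$-Bessel process. The bubbles of $\M(\rho)$ that $C$ passes through form the vein started at $0$; see \cite[Lemma 4.3]{JKRS}. For $z=(t,x)$, we write $\alpha^z_n$ for the path $L^{A_t}$ of this vein when $\rho=R_n$, continued for all time. It belongs to $\M(R_n)$, and it begins as the lower boundary of the bubble containing $z$.

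For the rest of this section and in Section \ref{sec:k}, $R$ is subcritical. If there is no reset in $[t-\eta,t]$, then the bubble at time $t$ contains the cell born at $t-\eta$. So Lemma \ref{lem:noreset} gives
\begin{equation}\label{eq:height}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\bP_n(g_t\le\eps)=0\qquad\text{for each }t>0 .
\end{equation}

\subsection{Convergence of a single vein}

\begin{proposition}\label{prop:vein}
The standard $R_n$-veins $V^n$ converge in distribution in the Skorokhod topology. The limit has no fixed times of discontinuity.
\end{proposition}

\begin{proof}
Suppose that all relevant web paths oscillate by at most $\delta$ over time intervals of length $\eta$. In such an interval, each coordinate of $V^n$ oscillates by at most $2\delta+\eta$ before the first reset. By the nesting of cells, the same is true from the first reset onwards. So (W1) and the usual criterion \cite[Sections 12, 13]{bill} give tightness. By Lemma \ref{lem:noreset}, limit points have no fixed discontinuities.

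Fix $\eps<b$, where $I_R(b)<\infty$. Put $S_0=0$. Let $S_j'$ be the first time after $S_{j-1}$ at which the height is $\eps$, and let $S_j$ be the first reset after $S'_j$. The pieces of $(L,C,U)-C_{S_j'}$ on the intervals $[S'_j,S_j)$ are independent and identically distributed. Resets depend only on the height, so by (W4) each piece starts with $C$ uniform in an interval of length $\eps$. It then follows the reflecting dynamics for a time $\zeta_n$. Only this lifetime depends on $n$.

Let $V^{n,\eps}$ be the concatenation of the pieces, with $C$ kept continuous and with $A$ equal to the starting time of the current piece. By \eqref{eq:clock} and Lemma \ref{lem:ac}, $V^{n,\eps}$ converges in distribution as $n\to\infty$.

To obtain $V^{n,\eps}$ from $V^n$ we delete the intervals $[S_{j-1},S_j')$, on which the height is below $\eps$. On a bounded time interval, the mean deleted time tends to $0$ with $\eps$, uniformly in $n$, by Lemma \ref{lem:occ}. The deleted displacement of $C$ is a martingale whose quadratic variation is the deleted time, so its supremum is also small. Hence the Skorokhod distance between $V^n$ and $V^{n,\eps}$ tends to $0$ in probability as $\eps\downarrow0$, uniformly in $n$. It follows that all limit points of $(V^n)$ have the same law.
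\end{proof}

We say that random elements $Y_n$ converge \textbf{stably} if $(\W,Y_n)$ converges in distribution. For a tight sequence, this means that $\EE[\psi F(Y_n)]$ converges for every bounded continuous $F$ and every integrable function $\psi$ of the web. It suffices to check a set of $\psi$ that is dense in $L^1$.

\begin{proposition}\label{prop:stable}
Let $C$ be the dual path from $(t,x)$, and let $a<t$. The $R_n$-veins $V^n$ along $C$ started at $a$ converge stably.
\end{proposition}

\begin{proof}
The vein is independent of the web outside the time strip $[a,t]$, and the web in that strip is generated by dual paths from fixed points of $(a,t)\times\R$. Let $\hat C=(\hat C^1,\dots,\hat C^m)$ be finitely many such paths. It suffices to show that $(V^n,\hat C)$ has a unique limit point in distribution.

We first find the law of $\hat C$ given $V^n$. Produce the resets by thinning a marked Poisson process that is independent of the web. Fix its points and a subset $a_1<\dots<a_l$ of their times, and put $a_0=a$ and $a_{l+1}=t$. The event that exactly these points are accepted, and the vein on that event, are functions of the triples $(L^{a_j},C,U^{a_j})$ on $[a_j,a_{j+1}]$. So we may apply (W2) and (W3) in these strips in turn. We find that there are independent backward Brownian motions $B=(B^1,\dots,B^m)$, independent of $V^n$, such that $\hat C^i$ is the reflection of $B^i$ off the boundaries of the bubbles of $V^n$. This description holds until $\hat C^i$ meets $C$ or one of $\hat C^1,\dots,\hat C^{i-1}$.

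Take a subsequence along which $(V^n,\hat C,B)$ converges in distribution, and realise the convergence almost surely. In the limit, $B$ is independent of the vein $V$, whose law is fixed by Proposition \ref{prop:vein}. The paths $C,\hat C^1,\dots,\hat C^m$ are still coalescing Brownian motions, because their joint law does not depend on $n$. It is therefore enough to show that, up to the meeting time above, $\hat C^i$ is the reflection of $B^i$ off the boundaries in $V$. On a compact interval before that time, the approximating paths have not met either, for large $n$.

Follow $\hat C^i$ while its distance from $C$ exceeds some $\delta>0$. It stays on one side of $C$, say below. It can then touch only the part of $L$ at distance more than $\delta$ from $C$, and this part is covered by finitely many continuous arcs. Skorokhod convergence makes these arcs converge, together with the resets at which they end. Reflection off the arcs consists of finitely many applications of the one-sided Skorokhod map. It is thus continuous at $(V,B^i)$, unless the reflected path starts on an arc or passes through the endpoint $(\tau,L_{\tau-})$ of an arc at a reset $\tau$.

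The first exception has probability zero, because for $s<t$ the variable $C_s$ has a density and is independent of $L_s-C_s$. For the second, note that just after $\tau$ the vein is close to $C$. Given $V$, a dual path arriving near $(\tau,L_{\tau-})$ therefore moves as a free Brownian motion, and it misses that point almost surely. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\subsection{Dependence on the starting time}

Fix $(t,x)$, a time $r<t$, and intervals $I,I'$. Let $\kappa:\R\to[0,1]$ be uniformly continuous and zero on $[r,\infty)$. For the $R_n$-vein along the dual path from $(t,x)$, started at $a$, put
\begin{equation}\label{eq:K}
K_n(a)=\EE\big[\kappa(A_t)\one_I(L_t)\one_{I'}(U_t)\,\big|\,\W\big],
\end{equation}
with $K_n(a)=0$ for $a\ge r$.

\begin{lemma}\label{lem:K}
There are functions $K(a)$ of the web such that $a\mapsto K(a)$ is continuous in $L^1$ and
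\begin{equation}\label{eq:weak}
\EE[\psi K_n(a_n)]\to\EE[\psi K(a)]\qquad\text{whenever }a_n\to a\text{ and }\psi\in L^1 .
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa(A_t)\neq0$, then $L_t$ and $U_t$ lie in $\xi_t^r$. This set is locally finite and almost surely avoids the endpoints of $I$ and $I'$. So we may replace the indicators by Lipschitz functions, with an $L^1$ error that is small uniformly in $n$ and $a$. For fixed $a<t$, Proposition \ref{prop:stable} then provides a weak limit $K(a)$.

Let $\theta_h$ be the time shift of the web. It acts on $L^1$ as a strongly continuous group of isometries, since web paths are continuous in probability in their starting points. We have $K_n(a+h)=\theta_hK_n^h(a)$. Here $K^h_n(a)$ is defined from the vein started at $a$ along the dual path from $(t-h,x)$, observed at time $t-h$, and with $A$ replaced by $A+h$.

By Lemma \ref{lem:noreset}, for small $\eta$ and large $n$, neither this vein nor the original one has a reset after time $t-\eta$, with high probability. For small $h$, the two dual paths agree before $t-\eta$ with high probability, and we may then give the veins the same clocks. On these events the veins end in the same bubble. Hence
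\[
\lim_{h_0\downarrow0}\ \limsup_{n\to\infty}\ \sup_{|h|\le h_0}\|K_n^h(a)-K_n(a)\|_1=0 .
\]
Together with strong continuity, this gives \eqref{eq:weak}. Since the norm is weakly lower semicontinuous, it also gives $\|K(a+h)-\theta_hK(a)\|_1\to0$ as $h\to0$. So $K$ is continuous.
\end{proof}

\section{The veins leading to $k$ points}\label{sec:k}

Our aim is to prove that the paths $\alpha_n^z$ converge jointly. Given the web, veins evolve independently once they lie in different bubbles. However, Lemma \ref{lem:K} gives only weak convergence of their conditional laws, and weak limits cannot in general be multiplied. We shall cut time into thin slices, so that the weakly convergent factors depend on the web in disjoint boxes.

\subsection{Near a meeting of two dual paths}

Let $C$ and $C'$ be the dual paths from two distinct fixed points. Let $c\in\R$ be the largest time at which they agree, and let $c_\delta$ be the largest time at which $|C-C'|\le\delta$.

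\begin{lemma}\label{lem:branch}
For each $\eps>0$ there are $\delta,\eta>0$ such that the $R_n$-vein along $C$ started at $0$ is likely to have no reset in $(c-\eta,c_\delta]$. Time $0$ counts as a reset.
\end{lemma}

\begin{proof}
The time $c_\delta$ is a stopping time for the dual web. Given the web after $c_\delta$, the recentred vein on $[0,c_\delta]$ is therefore standard. If $T$ is the starting time of $C$, the probability of a reset in $(c-\eta,c_\delta]$ is at most
\[
\PP(-\eta\le c\le t_0)+\sup_{t\in[t_0,T]}p_n(t,2\eta)+\PP(c_\delta-c>\eta).
\]
The law of $c$ has no atoms, and $c_\delta\downarrow c$ as $\delta\downarrow0$. Choose $t_0$ small, then $\eta\le t_0$ by Lemma \ref{lem:noreset}, and then $\delta$.
\end{proof}

\subsection{Products of weak limits}

Fix times $0=s_0<\dots<s_N$. A \textbf{slice} is an interval $[s_{j-1},s_j]$, and a \textbf{box} is the product of a slice with a bounded interval. Suppose that to each $\beta$ in a finite set we attach a slice, a finite set $Q_\beta$ of boxes over that slice, and random measures $\mu_n^\beta$ on the slice, of mass at most one. We assume the following.
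\begin{itemize}
\item[(a)] All the boxes over a given slice have disjoint closures.
\item[(b)] Either $\mu_n^\beta=\delta_0$ for all $n$, or $\mu_n^\beta(\dd a)=m_n^\beta(a)\,\dd a$ with $m_n^\beta$ adapted to $(\F_a)$. Almost surely, $\mu^\beta_n$ converges weakly.
\item[(c)] Each box $q=[s,t]\times J$ carries jointly measurable variables $K_n^q(a)\in[0,1]$, $a\in[s,t]$. They are $\G([a,t]\times J)$-measurable, they vanish for $a$ in a fixed neighbourhood of $t$, and they satisfy the conclusion of Lemma \ref{lem:K} with limit $K^q$.
\end{itemize}

\begin{lemma}\label{lem:product}
For every bounded function $\psi$ of the web, the following expectation converges as $n\to\infty$:
\[
\EE\Big[\psi\prod_\beta\int\mu_n^\beta(\dd a)\prod_{q\in Q_\beta}K_n^q(a)\Big].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the limiting factors.} Put $K^\beta=\prod_{q\in Q_\beta}K^q$, extended by zero after the slice. We claim that $\int K^\beta\,\dd\mu_n^\beta$ converges in $L^1$. Take a fine grid $(a_l)$, and let $\tilde K$ be piecewise linear with $\tilde K(a_l)=K^\beta(a_{l+1})$. Then $\tilde K(a)-K^\beta(a)$ is independent of $\F_a$, so (b) gives
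\[
\EE\int|\tilde K-K^\beta|\,\dd\mu_n^\beta\le\sup_a\|\tilde K(a)-K^\beta(a)\|_1 .
\]
The right side tends to $0$ with the mesh. Since $\tilde K$ is continuous, $\int\tilde K\,\dd\mu^\beta_n$ converges almost surely. The claim follows.

\emph{Step 2: expansion.} Write $K_n^q=K^q+k_n^q$ and expand the product. The term with no factor $k_n^q$ converges by Step 1. We show that each other term tends to $0$. By Step 1, the integrals containing no factor $k_n^q$ may be absorbed into $\psi$. Split the remaining multiple integral according to which of its variables is largest, breaking ties in a fixed order. Suppose that the largest is $a$, that it belongs to $\beta$, and that $k_n^q(a)$ is a factor, with $q=[s,t]\times J\in Q_\beta$. Integrating out the other variables leaves
\begin{equation}\label{eq:term}
\EE\Big[\psi\int\mu_n^\beta(\dd a)\,\Xi_n(a)\,k_n^q(a)\Big].
\end{equation}
Here $|\Xi_n(a)|\le1$, and $\Xi_n(a)$ is measurable with respect to $\F_a\vee\G'$, where $\G'$ is generated by the other boxes over $[s,t]$.

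\emph{Step 3: the term \eqref{eq:term} tends to $0$.} By (c), $\sup_a|\EE[\psi'k_n^q(a)]|\to0$ for each $\psi'\in L^1$. It follows that
\begin{equation}\label{eq:cond}
\sup_a\big\|\EE[\psi'k_n^q(a)\mid\G']\big\|_1\to0 .
\end{equation}
Indeed, we may replace $\psi'$ by its conditional expectation given $\G(q)\vee\G'$. This can be approximated by finite sums of products of a $\G(q)$-measurable and a $\G'$-measurable variable, and these two $\sigma$-fields are independent. As $|k^q_n|\le1$, the convergence in \eqref{eq:cond} is uniform over $\psi'$ in any compact subset of $L^1$.

By density, we may assume that $\psi$ is a bounded continuous function of the values, at finitely many times, of finitely many forward paths from fixed points. Then $\psi=\psi_{a,v(a)}$ almost surely, with the following notation. The $\F_a$-measurable vector $v(a)$ records the values already observed and the positions at time $a$ of the paths already started. The variable $\psi_{a,v}$ is the function of the web after time $a$ obtained by continuing the paths from these data. Web paths are continuous in probability in their starting points, so $\{\psi_{a,v}:a\in[s,t],\,|v|\le M\}$ is relatively compact in $L^1$.

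Now condition on $\F_a$ in \eqref{eq:term}. The density of $\mu_n^\beta$ and the vector $v(a)$ become constants. By (W2), $\Xi_n(a)$ becomes a function of the other boxes after time $a$, and the web after time $a$ keeps its law. So the modulus of \eqref{eq:term} is at most
\[
\sup_{a,\ |v|\le M}\big\|\EE[\psi_{a,v}k_n^q(a)\mid\G']\big\|_1+\|\psi\|_\infty\,\PP\big(\sup_a|v(a)|>M\big).
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Joint convergence}

\begin{proposition}\label{prop:k}
For distinct points $z_1,\dots,z_k$ of $(0,\infty)\times\R$, the vector $(\alpha_n^{z_1},\dots,\alpha_n^{z_k})$ converges stably in $\Pi^k$.
\end{proposition}

\begin{proof}
The vector is tight, as its entries belong to $\W_+$. Let $C^i$ be the dual path from $z_i=(t_i,x_i)$, and let $(A^i,L^i,C^i,U^i)$ be its vein in $\M(R_n)$. Fix $\eps\in(0,1)$.

\emph{Step 1: choice of scales.} We make the following choices in order.
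\begin{enumerate}
\item Take $\delta,\eta<\eps$ such that the conclusion of Lemma \ref{lem:branch} is likely to hold for all ordered pairs of the paths $C^i$ at once.
\item Take $M$ such that the cells born at time $0$ along the $C^i$ are likely to stay in $[-M+1,M-1]$ up to the times $t_i$.
\item Take $0=s_0<\dots<s_N=\max t_i$, containing every $t_i$ and of mesh less than $\eta$. Make it so fine that all forward and dual paths meeting $[0,s_N]\times[-M,M]$ are likely to oscillate by at most $\delta/20$ on each slice. Call $i$ \emph{active} in slice $j$ if $t_i\ge s_j$.
\item By Lemma \ref{lem:noreset}, take $s_{j-1}<r_j'<r_j<s_j$ such that it is likely that no vein has a reset in any $[r_j',s_j]$. Let $\kappa_j$ be a continuous $[0,1]$-valued function, equal to $1$ before $r_j'$ and to $0$ after $r_j$. Put $\xi_j=\xi_{s_j}^{r_j}$.
\item Call the intervals $[l\gamma,(l+1)\gamma)$, $l\in\mathbb Z$, \emph{bins}. Take $\gamma<\delta/20$ such that the following is likely for all $j$: no bin meeting $[-M,M]$ contains two points of $\xi_j$, and the bins containing the points $C^i_{s_j}$ contain none.
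\end{enumerate}
Let $G$ be the event that the conditions in 2, 3 and 5 hold. It depends only on the web. Let $x_{ij}$ be the left endpoint of the bin containing $C^i_{s_j}$. On $G$, the dual path from $(s_j,x_{ij})$ agrees with $C^i$ at all times up to $r_j$, by (W1). Split $G$ into finitely many events $G'$ by specifying the $x_{ij}$, and whether each distance $|C^i_{s_j}-C^{i'}_{s_j}|$ is zero, lies in $(0,\delta]$, or exceeds $\delta$.

\emph{Step 2: histories.} For $i$ active in slice $j$, let $e_{ij}=1$ if vein $i$ has a reset in $[s_{j-1},s_j)$, and $e_{ij}=0$ otherwise. The \emph{history} $H$ records the $e_{ij}$ and the bins containing $L^i_{s_j}$ and $U^i_{s_j}$. It takes finitely many values on $G$.

Call a history \emph{admissible} for $G'$ if $e_{ij}=0$ whenever $0<|C^i_{s_j}-C^{i'}_{s_j}|\le\delta$ for some active $i'$. In that situation $c<s_j\le c_\delta$ for the pair concerned, so the slice is contained in $(c-\eta,c_\delta]$. Hence $H$ is admissible on the event in 1.

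Let $\Theta$ be the product of the numbers $\kappa_j(A^i_{s_j})$ over all slices $j$ and all distinct active dual paths with $e_{ij}=1$. On the event in 4, $\Theta=1$. On $G\cap\{\Theta>0\}$, the points $L^i_{s_j}$ and $U^i_{s_j}$ lie in $\xi_j$, so they are determined by the web and $H$. Moreover, $\alpha_n^{z_i}$ is within $2\eps$ of the web path from $(s_j,L_{s_j}^i)$, where $j$ is the last slice with $e_{ij}=1$.

Let $F$ be bounded and Lipschitz, and let $\psi$ be a bounded function of the web. We have shown that, for large $n$, $\EE[\psi F(\alpha_n^{z_1},\dots,\alpha_n^{z_k})]$ is within $O(\eps)$ of a finite sum of terms
\begin{equation}\label{eq:hist}
\EE\big[\psi'\,\one_{G'}\,\Theta\,\one\{H=h\}\big].
\end{equation}
Here $h$ is admissible for $G'$, and $\psi'$ is a bounded function of the web that does not depend on $n$. Since $\eps$ is arbitrary, it remains to show that \eqref{eq:hist} converges.

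\emph{Step 3: conditioning on the web.} We compute $\EE[\Theta\one\{H=h\}\mid\W]$ on $G'$ one slice at a time. In slice $j\ge2$, group together the active veins to which $h$ assigns the same pair of bins at time $s_{j-1}$. A group $\beta$ consists of the veins that share a bubble at that time. Its boundaries are the forward paths from the points of $\xi_{j-1}$ in those two bins. (To define them off $G'$, use the leftmost such points, and give the group a zero factor if there are none.) Their distance $g^\beta_s$ is adapted to $(\F_s)$. Put $\Lambda_n^\beta(a)=\int_{s_{j-1}}^aR_n(g_s^\beta)\,\dd s$.

Different groups use independent clocks. We may assume that $e_{ij}$ is constant on each group, and that coinciding dual paths are assigned the same bins, since otherwise \eqref{eq:hist} is zero.

A group with $e_{ij}=0$ contributes the factor $\exp\{-\Lambda_n^\beta(s_j)\}$, times the indicator that its boundaries end in the prescribed bins. This factor converges almost surely.

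For a group with $e_{ij}=1$, the first reset has conditional law
\[
\mu_n^\beta(\dd a)=R_n(g_a^\beta)\exp\{-\Lambda_n^\beta(a)\}\,\dd a .
\]
Its distribution function converges pointwise, so (b) holds. The first slice is treated as a single group with $\mu^\beta_n=\delta_0$. After the reset at $a$, veins along distinct dual paths never share a bubble again. Given the web, they are independent veins started at $a$.

Each of these veins contributes a factor \eqref{eq:K}, with $t=s_j$, $\kappa=\kappa_j$ and the prescribed bins. In this factor we may use the dual path from $(s_j,x_{ij})$ in place of $C^i$. The reason is that $\kappa_j$ vanishes unless the last reset precedes $r_j$, and the two paths have the same cells born before $r_j$.

Give this vein the box $q=[s_{j-1},s_j]\times(x_{ij}-\delta/3,x_{ij}+\delta/3)$. By admissibility, (a) holds. Let $d(a)$ be the greatest distance from $x_{ij}$ reached during $[a,s_j]$ by the cell born at $a$ along the dual path from $(s_j,x_{ij})$. Multiply the factor \eqref{eq:K} by $\chi(d(a))$, where $\chi$ is continuous and $[0,1]$-valued, equal to $1$ on $[0,\delta/5]$ and to $0$ on $[\delta/4,\infty)$. Call the result $K_n^q(a)$. On $G$ we have $d(a)\le\delta/10$, so nothing has changed there. Since cells are nested, $K_n^q(a)$ depends only on the web in the part of $q$ after time $a$. Also $d(a)$ is continuous in probability, so Lemma \ref{lem:K} gives (c).

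Thus \eqref{eq:hist} has the form treated in Lemma \ref{lem:product}, with $\psi$ replaced by a bounded and almost surely convergent sequence of functions of the web. It therefore converges.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main} in the supercritical case}

Build all the marbles on one web, and fix $z=(t,x)$ with $t>0$. By \eqref{eq:super}, the height at time $t$ of the bubble containing $z$ tends to $0$ in probability. If that bubble is born before $t-\eta$, it contains the cell born at $t-\eta$, whose height is positive and does not depend on $n$. So its birth time tends to $t$, and the starting point of $\alpha_n^z$ tends to $z$, in probability. The web is compact and has a unique path $\pi^z$ from $z$. Hence $\alpha_n^z\to\pi^z$ in probability.

Now $\alpha_n^z\in\M(R_n)\subseteq\W_+$, and the paths $\pi^z$ with $z$ rational are dense in the compact set $\W_+$. It follows that $\dd_\HH(\M(R_n),\W_+)\to0$ in probability. \qed

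\subsection{Approximating the marble by finitely many paths}

Convergence in $\HH$ is sensitive to starting times. We must therefore show that small fragmentations do not start paths far from those detected by finitely many veins.

Let $\partial$ be the set of paths that are identically $+\infty$ or $-\infty$, with any starting time in $[0,\infty]$. If $R_n$ is not almost everywhere zero, then $\partial\subseteq\M(R_n)$ almost surely. Indeed, given a time interval and a wide enough rectangle, there is a positive probability that a bubble born at time $0$ stays in the rectangle and fragments during that interval. By (W2) this happens in infinitely many spatial translates of the rectangle, in both directions.

\begin{proposition}\label{prop:approx}
Let $R$ be subcritical and not almost everywhere zero. For each $\eps>0$ there is a finite set $\mathcal D\subset(0,\infty)\times\R$ such that, for all large $n$,
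\[
\PP\Big(\dd_\HH\big(\M(R_n),\ \partial\cup\{\alpha_n^z:z\in\mathcal D\}\big)>\eps\Big)\le K\eps ,
\]
where $K$ is an absolute constant.
\end{proposition}

\begin{proof}
For large $n$ the second set is contained in the first, so we need only approximate each path of $\M(R_n)$. We work on the intersection of a bounded number of likely events, introduced as we go.

\emph{Step 1: wedges.} By compactness, choose $T$ and $M$ such that all paths of $\W_+$ starting outside $[0,T]\times[-M,M]$ are likely to be within $\eps$ of $\partial$. Choose $\eta$ such that the following is likely: for every $t$, any two paths of $\W_+$ that start during $[t-3\eta,t]$ and agree from time $t$ onwards are within $\eps$ of each other.

Consider the finitely many times $t\in\eta\mathbb N$ with $t\le T+2\eta$. Take a bounded interval that is likely to contain, up to time $T+2\eta$, all paths started in $[0,T]\times[-M,M]$. Cut it into subintervals $[x^-,x^+]$ so short that it is likely that none contains two points of $\xi_t^{t-\eta/2}$, for any of these $t$. Almost surely no endpoint $x^\pm$ lies in these sets. The dual paths $C^\pm$ from $(t,x^\pm)$ bound a \emph{wedge}. There are finitely many wedges, and they are likely to lie in a fixed bounded window. Choose $\delta$ and $\eta_1$ such that the conclusion of Lemma \ref{lem:branch}, with $\eta_1$ in place of $\eta$, is likely to hold for all the pairs $(C^+,C^-)$.

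By density, it suffices to approximate a path $\pi$ that starts in $[0,T]\times[-M,M]$, at an interior point of a segment $\Sigma$. Let $\sigma$ be its starting time. Choose the wedge with $t-\sigma\in[\eta,2\eta)$ and $x^-<\pi(t)<x^+$. Then $C^-\le\pi\le C^+$ on $[\sigma,t]$.

We claim that $\sigma>c_\delta$, so that the wedge has width more than $\delta$ on $[\sigma,t]$. Otherwise $c_\delta\ge0$, and the bubble along $C^+$ at time $c_\delta$ was born at a time $A\le c-\eta_1$. The cell born at $A$ contains both $C^+$ and $C^-$, so $L_t^A<\pi(t)<U_t^A$. Thus $\pi$ starts after time $A$ and runs strictly between $L^A$ and $U^A$. Since the bubble survives beyond $c_\delta\ge\sigma$, the path $\pi$ enters it, which is impossible.

Choose $\eta_2\le\eta/2$ such that the widths of all the wedges are likely to change by at most $\delta/2$ in time $2\eta_2$. Our wedge then has width at least $\delta/2$ on $[\sigma-2\eta_2,t]$.

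\emph{Step 2: a long segment shortly before $\sigma$.} We find a constant $\delta'\in(0,\delta/2)$ such that, on likely events, every such $\pi$ has the following property:
\begin{equation}\label{eq:long}
\text{a segment at a time }\sigma'\in[\sigma-2\eta_2,\sigma]\text{ meets the wedge in length at least }\delta'.
\end{equation}
If $\sigma<2\eta_2$, the segment $\{0\}\times\R$ will do. Otherwise take $t'\in\eta_2\mathbb N$ with $\sigma-t'\in[\eta_2,2\eta_2)$, and follow a dual path from the starting point of $\pi$, inside the wedge, back to time $t'$.

The positions at time $t'$ of all dual paths started at or after $t'+\eta_2$ form a point process of finite intensity. It is independent of the marble up to time $t'$. So by \eqref{eq:height} there is $\gamma>0$ such that, for each of the finitely many $t'$, all its points in our window are likely to lie in bubbles of height more than $\gamma$. Each such bubble contains a point of a fixed finite subset of $\{t'\}\times\gamma\mathbb Z$.

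Our dual path cannot cross the boundaries of its bubble at time $t'$, and it starts at an interior point of $\Sigma$. This bubble must therefore fragment at some time $\sigma'\in(t',\sigma]$, on a segment that meets the wedge.

Now fix one of the finitely many grid points, and suppose that its bubble has height more than $\gamma$ at time $t'$. Suppose that the bubble fragments at time $\tau$, on the segment $\{\tau\}\times[l,u]$. We need two estimates.

First, after time $t'$ the height moves as $\sqrt2$ times a Brownian motion. For $\delta'<\gamma$, the strong Markov property bounds the probability that $u-l<\delta'$ by
\[
\bE\big[e^{-\Lambda_n(T_{\delta'})}-e^{-\Lambda_n(T_0)}\big],
\]
computed for such a motion started from $\gamma$. As $n\to\infty$ this tends to the same expression with $\Lambda$ in place of $\Lambda_n$. That expression tends to $0$ with $\delta'$, because $\Lambda(T_{\delta'})\uparrow\Lambda(T_0)$ by monotone convergence.

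Second, the conditional density of $\tau$ at $a$, and the boundaries of the bubble at time $a$, depend only on the past at $a$. For $a\le t-\eta$, each $C_a^\pm$ is independent of that past and is Gaussian with variance at least $\eta$. So the probability that $\tau\le t-\eta$ and one of $C_\tau^\pm$ is within $\delta'$ of $l$ or $u$ is at most $8\delta'/\sqrt{2\pi\eta}$.

For small $\delta'$, it is thus likely that neither event occurs for any grid point and any wedge. The intersection of $[l,u]$ with $[C^-_\tau,C^+_\tau]$, if nonempty, has length $u-l$, $u-C_\tau^-$, $C_\tau^+-l$ or $C_\tau^+-C_\tau^-$. For the bubble found above, each of these is at least $\delta'$. This proves \eqref{eq:long}.

\emph{Step 3: the choice of $\mathcal D$.} By equicontinuity of dual paths, there is a finite grid $\mathcal D$ for which the following is likely. For every $\sigma'\in[0,T]$ and every interval of length $\delta'$ in our window, the dual path from some $z\in\mathcal D$, with time coordinate in $(\sigma',\sigma'+\eta/2]$, is in the interior of that interval at time $\sigma'$.

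Apply this to the interval in \eqref{eq:long}. The vein to $z$ has a reset at $\sigma'$. So $\alpha_n^z$ starts at a time in $[\sigma',\sigma'+\eta/2]\subseteq[t-3\eta,t-\eta/2]$. It starts on the dual path from $z$, which is strictly inside the wedge. Hence $\alpha_n^z(t)$ lies in $[x^-,x^+]\cap\xi_t^{t-\eta/2}=\{\pi(t)\}$. The two paths agree from time $t$ onwards, and so $\dd_{\rm path}(\pi,\alpha_n^z)\le\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in the subcritical case}

If $R=0$ almost everywhere, then every $\M(R_n)$ is coalescing Brownian motion. Otherwise, the sets $\partial\cup\{\alpha_n^z:z\in\mathcal D\}$ converge in distribution for each finite $\mathcal D$, by Proposition \ref{prop:k}. By Proposition \ref{prop:approx}, the laws of $\M(R_n)$ then form a Cauchy sequence in the Prokhorov metric. As $\HH$ is complete and separable, they converge. Interleaving two approximating sequences gives a third, so the limit depends only on $R$. Skorokhod's representation theorem provides the almost sure coupling.

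It remains to find the bubbles. Fix $z=(t,x)$ with $t>0$, and $\eps>0$. By Lemma \ref{lem:noreset}, choose $\eta_0<t$ with $p_n(t,\eta_0)\le\eps$ for all large $n$. The web paths started by time $t-\eta_0$ form a compact set, and almost surely none of them passes through $z$. So for some $\eta<\eta_0$, with probability at least $1-\eps$, none of them meets the square $O=[t-\eta,t+\eta]\times[x-\eta,x+\eta]$.

With probability at least $1-\eps$, the vein to $(t+\eta,x)$ has no reset in $[t-\eta_0,t+\eta]$. The boundaries of its last bubble are then among the paths just considered. On the intersection of the two events, that bubble contains $O$.

The set of $\M\in\HH$ having no path that meets the interior of $O$ is closed. By the portmanteau theorem, it contains $\M(R)$ with probability at least $1-2\eps$. On this event $z$ lies in a bubble of $\M(R)$. Since $\eps$ is arbitrary, the proof is complete. \qed

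\end{document}
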